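# A short proof of the cluster criterion for the reduction of hyperelliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokchitser, Dokchitser, Maistret and Morgan showed that, in odd residue characteristic, the reduction behaviour of a hyperelliptic curve and its Jacobian can be read off from the clusters of its branch points. We give a short proof of their theorem. We construct the stable model directly, without ramified base change, by separating the branch points only until at most two remain together. The converse follows by applying inertia to one linear function. We also recover their descriptions of the special fibre and the Galois representation.

## 1. Introduction

Let $K$ be a henselian discretely valued field with perfect residue field $k$ of characteristic $p\neq2$, for example a local field of odd residue characteristic. Write $\mathcal O$ for its valuation ring, $\pi$ for a uniformiser, $I$ for the inertia group, and $v$ for the valuation on $\bar K$ with $v(\pi)=1$. Let
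$$C:\ y^2=f(x)=c\prod_{r\in R}(x-r),\qquad |R|\in\{2g+1,2g+2\},$$
be a hyperelliptic curve over $K$ of genus $g\ge2$, with Jacobian $J$.

We use the terminology of [DDMM]. A *cluster* is a nonempty intersection of $R$ with a disc in $\bar K$. It is *even* or *odd* according to its size, and *proper* if its size is at least $2$. The *children* of a proper cluster $s$ are the maximal clusters strictly inside it, and $s$ is their *parent*. It is *übereven* if all its children are even. For proper $s$ and any $z\in s$, put
$$d_s=\min_{r,r'\in s}v(r-r'),\qquad \nu_s=v(c)+\sum_{r\in R}\min\{d_s,v(z-r)\}.$$
If $s\ne R$, put $\delta_s=d_s-d_{\mathrm{parent}(s)}$. A cluster $s$ is *principal* if $|s|\ge3$, unless $s$ has a child of size $2g$, or $s=R$ is even with exactly two children.

The **semistability criterion** consists of three conditions:

- **(a)** $K(R)/K$ has ramification degree at most $2$.
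- **(b)** Every proper cluster is $I$-invariant.
- **(c)** Every principal cluster $s$ has $d_s\in\mathbb Z$ and $\nu_s\in2\mathbb Z$.

The main theorem of [DDMM], stated there for local fields as Theorem 1.8, is the following.

**Theorem A.**

1. $C$ is semistable $\iff$ $J$ is semistable $\iff$ the semistability criterion holds.
2. $C$ has good reduction $\iff$ $K(R)/K$ is unramified, there is no proper cluster of size $<2g+1$, and $\nu_s\in2\mathbb Z$ for the unique principal cluster $s$.
3. $C$ has potentially good reduction $\iff$ there is no proper cluster of size $<2g+1$.
4. $C$ (equivalently $J$) becomes semistable over a tame extension $\iff$ $K(R)/K$ is tame.
5. $J$ has good reduction $\iff$ $K(R)/K$ is unramified, all clusters other than $R$ are odd, and $\nu_s\in2\mathbb Z$ for all principal $s$.
6. $J$ has potentially good reduction $\iff$ all clusters other than $R$ are odd.
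7. The potential toric rank of $J$ is the number of even non-übereven clusters other than $R$, less $1$ if $R$ is übereven.
8. $J$ has potentially totally toric reduction $\iff$ every cluster has at most two odd children.

### Previous work

Semistable models over a field containing the branch points were constructed by Bosch [Bo], Kausz [Ka], Bouw–Wewers [BW] and Gehrunger–Pink [GP]; see also [PT, §3]. These models separate all branch points, so they do not by themselves decide semistability over $K$. Muselli [Mu] constructs regular models over $K$ using MacLane valuations. Zabanfahm [Za] uses regular models to prove an analogue of (1) for double covers of curves of positive genus with good reduction.

The only proof of the full theorem that I know is that of [DDMM, §§3–10 and Appendices A–D]. It builds a regular model from integral discs of six types and contracts its components of multiplicity two. It then identifies the dual graph using a companion paper, contracts further to the stable model, and computes the Galois action on the components. The converse in (1) also uses Grothendieck's unipotence theorem and the equality $K(J[2])=K(R)$. Parts (5)–(8) are deduced from the $\ell$-adic representation.

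### What is new

The contribution is the proof, which has three simplifications.

- We leave pairs of branch points unseparated, since a double root is already a node. The resulting model exists over $K^{\mathrm{nr}}$ and is already stable. No regular model, intersection theory, contraction or Galois descent is needed.
- For the converse we apply inertia to $(x-r)/a$, with $r$ a root, over a possibly wild extension. This gives (a) and (b), including tameness. Condition (c) then says that two elements of $K(C)$ have integer valuation.
- Parts (5)–(8) follow from a count of odd clusters, without $\ell$-adic cohomology.

Two ideas are borrowed. Normalising a tree of lines, with the computation at a node in Step 3, is the classical method of admissible covers; compare [BW, §3] and [GP, §4]. The triviality of inertia on the stable fibre is also used in [DDMM, Theorem 7.1].

Sections 3–6 prove Theorem A and describe the special fibre. Section 7, which is not needed for Theorem A, derives the Galois representation. The further results of [DDMM], such as the formulas for conductors and discriminants, are not treated here.

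## 2. Standard facts

We use three general facts, none specific to hyperelliptic curves.

**(F1)** [Liu, §10.3] A proper flat model is *semistable* if its geometric special fibre is reduced with only nodes as singularities. It is *stable* if, in addition, the normalisation of each rational component has at least three points lying over nodes. A semistable curve of genus $\ge2$ has a unique stable model. This model commutes with extension of $K$, and is smooth exactly when the curve has good reduction. Semistability can be tested over the maximal unramified extension $K^{\mathrm{nr}}$.

**(F2)** A flat $\mathcal O$-scheme of finite type with normal generic fibre and reduced special fibre is normal [Liu, Lemma 4.1.18]. The normalisation of a normal noetherian scheme in a finite separable extension of its function field is finite, and commutes with étale base change.

**(F3)** $C$ is semistable if and only if $J$ is [DM, Theorem 2.4]. In that case the toric rank of $J$ is $g$ minus the sum of the geometric genera of the components of the geometric stable fibre [BLR, 9.2/8 and 9.7/2], and $J$ has good reduction exactly when this rank is $0$.

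Fact (F3) is used only for the assertions about $J$. A node has *thickness* $n$ if the model is étale-locally $uu'=\pi^n$ there.

Both semistability and the criterion are unchanged on passing to $K^{\mathrm{nr}}$. **In Sections 3–5 we therefore assume that $k$ is algebraically closed.** Then every unit is a square, $K$ has exactly one quadratic extension, and $I$ is the whole Galois group.

## 3. Blocks

Let $B$ be the set of branch points, namely $R$ if $|R|$ is even and $R\cup\{\infty\}$ otherwise. Thus $|B|=2g+2$. The **blocks** of a proper cluster $s$ are its children, together with $B\setminus s$ if this is nonempty. They partition $B$. The definition of a principal cluster says exactly that
$$s\text{ has at least three blocks, and their sizes are not }(1,1,2g).\tag{$*$}$$
Indeed, $s$ has two blocks only when $s=B$ has two children, and a block of size $2g$ is either a child of $s$ or the complement of $s$ with $|s|=2$.

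A *centre* of $s$ is an element $z$ with $v(z-r)\ge d_s$ for all $r\in s$. Choose a centre $z$ and an element $a$ with $v(a)=d_s$, and put $x_s=(x-z)/a$. The blocks are the nonempty fibres of the reduction map
$$B\to\mathbb P^1(k),\qquad r\mapsto\overline{x_s(r)}.$$
We write $\bar b$ for the image of a block $b$. The block $B\setminus s$ maps to $\infty$.

Let $w_s$ be the Gauss valuation in the variable $x_s$: on a polynomial in $x_s$ it is the least valuation of a coefficient. It does not depend on the choices, and $w_s(x-r)=\min\{d_s,v(z-r)\}$. Hence
$$w_s(x-z)=d_s,\qquad w_s(f)=\nu_s.\tag{3.1}$$

**Lemma 1.**

(i) *The principal clusters are the vertices of a tree in which the edges at $s$ correspond bijectively to the blocks of $s$ of size $\ge3$. The two blocks corresponding to an edge are complementary in $B$. Each edge joins a child to its parent, or joins the only two children of $R=B$.*

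(ii) *Every root lies in a block of size $\le2$ of some principal cluster. Every cluster of size $2$ is such a block.*

*Proof.* Two clusters are nested or disjoint. Since $4g>|B|$, those of size $\ge2g$ are nested. Let $s_0$ be the smallest of them. Clusters strictly containing $s_0$ have a child of size $\ge 2g$, and clusters disjoint from $s_0$ have size $\le2$. None of these is principal. Every cluster of size $\ge3$ strictly inside $s_0$ is principal. So is $s_0$, unless $s_0=B$ has exactly two children. In that case both children have size $<2g$, hence size $\ge3$.

Join each principal cluster to its parent if the parent is principal. In the exceptional case, also join the two children of $s_0$. This gives a tree. A child of a principal cluster $s$ is principal exactly when it has size $\ge3$. The block $B\setminus s$ has size $\ge3$ exactly when $s\ne s_0$, that is, when $s$ is joined to its parent or sibling. This gives the correspondence in (i), and the two blocks of an edge are visibly complementary.

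For (ii), take the smallest principal cluster containing the root $r$. Its child containing $r$ has size $\le2$. If there is no such cluster, then $s_0$ is principal and $r$ lies in $B\setminus s_0$, which has size $\le2$. Finally, a cluster $\{r,r'\}$ lies within a single block of each principal cluster, so it equals the block just found. ∎

**Lemma 2.** *If (a) and (b) hold, every proper cluster $s$ has a centre $z_s\in K$.*

*Proof.* Let $\sigma$ generate $\mathrm{Gal}(K(R)/K)$, which has order $\le2$. Take $r\in s$ and $z_s=(r+\sigma r)/2$. Then $v(z_s-r)=v(\sigma r-r)\ge d_s$. ∎

## 4. The criterion implies semistability

Assume the criterion. For each principal $s$, choose a centre $z_s\in K$ and take $x_s=(x-z_s)/\pi^{d_s}$. Let $c_s\in k^\times$ be the residue of $\pi^{|s|d_s-\nu_s}\,c\prod_{r\in R\setminus s}(z_s-r)$. Let $\Gamma_s$ be the smooth projective curve
$$\Gamma_s:\quad Y^2=c_s\prod_{t\text{ odd child of }s}(X-\bar t).$$
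It is a double cover of the line branched exactly at the images of the odd blocks. If $s$ is übereven, it is a disjoint union of two lines.

For a block $b$ of size $\ge2$ of a principal cluster, put $n_b=\delta_b+\delta_{B\setminus b}$, where $\delta$ is $0$ on a set that is not a cluster. Both sets are clusters only when they are the two children of $R=B$.

**Theorem B.** *Under the criterion, $C$ has a stable model over $\mathcal O$. Its special fibre is a union of curves $Z_s$ with normalisations $\Gamma_s$, one for each principal $s$. Its nodes are exactly the following.*

- *A block $b$ of $s$ of size $2$ gives one node of $Z_s$, of thickness $2n_b$.*
- *An edge $st$ whose block $b$ is odd gives one node joining $Z_s$ to $Z_t$, of thickness $n_b/2$.*
- *An edge $st$ whose block $b$ is even gives two nodes joining $Z_s$ to $Z_t$, each of thickness $n_b$.*

*Proof.* Let $P_s$ be the model $\mathbb P^1_{\mathcal O}$ of the $x$-line with coordinate $x_s$. A *coordinate on $P_s$* means a transform of $x_s$ under $\mathrm{PGL}_2(\mathcal O)$.

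**Step 1: coordinates along an edge.** Let $st$ be an edge, with blocks $b$ at $s$ and $B\setminus b$ at $t$, and put $n=n_b$. There are coordinates $u$ on $P_s$ and $u'$ on $P_t$, whose reductions vanish at the images of these respective blocks, such that
$$uu'=\pi^n.$$
If $t$ is a child of $s$, take
$$u=\frac{x-z_t}{\pi^{d_s}},\qquad u'=\frac{\pi^{d_t}}{x-z_t}.$$
If $s,t$ are the two children of $R$, then $d_R=v(z_s-z_t)\in\mathbb Z$, and we take
$$u=\pi^{\delta_s}\frac{x-z_t}{x-z_s},\qquad u'=\pi^{\delta_t}\frac{x-z_s}{x-z_t}.$$
Here $u=\pi^{\delta_s}+(\text{unit})/x_s$, and similarly for $u'$, as required.

**Step 2: a tree of lines.** Start with any $P_s$ and add the other vertices one at a time along the tree. To add a neighbour $t$ of $s$, blow up the subscheme $u=\pi^n=0$ supported at the point $\bar b$ on the line belonging to $s$. Distinct blocks have distinct images, so the model still agrees with $P_s$ near this point. Over $\operatorname{Spec}\mathcal O[u]$, the two charts of this blow-up are the spectra of
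$$A=\mathcal O[u,u']/(uu'-\pi^n)\qquad\text{and}\qquad\mathcal O[1/u'].$$

We obtain a proper normal model $\mathcal X$ of the $x$-line. Its special fibre has one line $L_s$, with valuation $w_s$, for each vertex, and one node for each edge. Near a node, $\mathcal X$ agrees with $\operatorname{Spec}A$. Near any other point of $L_s$, it agrees with $P_s$.

Let $\mathcal C$ be the normalisation of $\mathcal X$ in $K(C)$. It is a proper flat model of $C$. Let $Z_s$ be the reduced preimage of $L_s$.

**Step 3: above a node of $\mathcal X$.** Keep the notation of Step 1 and put $m=|b|$. With the convention $1/\infty=0$, the element $1/u(r)$ is integral for $r\in B\setminus b$, and $1/u'(r)$ is integral for $r\in b$. Since $b$ is Galois-invariant,
$$\eta=\prod_{r\in b}\Bigl(1-\frac{u'}{u'(r)}\Bigr)\prod_{r\in B\setminus b}\Bigl(1-\frac{u}{u(r)}\Bigr)$$
lies in $A$. It is a unit at the node. The function
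$$u^m\eta=\prod_{r\in b}(u-u(r))\prod_{r\in B\setminus b}\Bigl(1-\frac u{u(r)}\Bigr)$$
has odd order exactly at the points of $B$, as does $f$. Hence $f=\kappa u^m\eta h^2$ for some $\kappa\in K^\times$ and $h\in K(x)^\times$.

The valuations $w_s,w_t$ are integer-valued on $K(x)$ and vanish on $\eta$. Also $w_s(u)=0$ and $w_t(u)=n$. So (3.1) gives
$$\nu_s\equiv v(\kappa),\qquad\nu_t\equiv v(\kappa)+mn\pmod2.$$
By (c), $\kappa$ is a square and $mn$ is even.

Adjoining $\sqrt\eta$ is étale at the node. After doing so, the cover is obtained by adjoining $\sqrt{u^m}$ and normalising. If $m$ is even, it splits, giving two nodes of thickness $n$. If $m$ is odd, then $n$ is even, and the normalisation of $A$ in $K(\sqrt u)$ is
$$\mathcal O[\xi,\xi']/(\xi\xi'-\pi^{n/2}),\qquad u=\xi^2,\quad u'=\xi'^2.$$
Indeed, this ring is finite over $A$, has the right fraction field, and is normal by (F2). This gives one node of thickness $n/2$.

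**Step 4: above the other points of $L_s$.** Consider the equation $(y/\pi^{\nu_s/2})^2=\pi^{-\nu_s}f$. Its right side lies in $\mathcal O[x_s]$ and reduces to
$$c_s\prod_{t\text{ child of }s}(X-\bar t)^{|t|}.$$
Viewed as a binary form of degree $2g+2$, this reduction vanishes to order $|b|$ at $\bar b$ for each block $b$, and nowhere else.

The equation therefore defines a double cover of $P_s$ with generic fibre $C$ and reduced special fibre. By (F2) it is normal, so it agrees with $\mathcal C$ wherever $P_s$ agrees with $\mathcal X$. In particular $Z_s$ has normalisation $\Gamma_s$. By Lemma 1, away from the nodes of $\mathcal X$ only blocks of size $\le2$ occur. A double zero gives a node, and all the other points are smooth. Thus **$\mathcal C$ is semistable**.

To find the thickness for $b=\{r,r'\}$, let $u=x_s$ if $b$ is a child of $s$, and $u=1/x_s$ otherwise. Étale-locally the cover is $y_1^2=(u-u(r))(u-u(r'))$. Completing the square gives thickness $2v(u(r)-u(r'))$. For a child this is $2\delta_b$. For $b=B\setminus s$, label the points so that $r$ lies in the parent of $s$. Then
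$$v(u(r)-u(r'))=\delta_s+v\Bigl(\frac{r'-r}{r'-z_s}\Bigr),$$
where the fraction is $1$ if $r'=\infty$. The last term is $\delta_b$ if $b$ is a cluster, and $0$ otherwise. In all cases the thickness is $2n_b$.

**Step 5: stability.** An even block of $s$ gives two points of $\Gamma_s$ over nodes, and an odd block of size $\ge3$ gives one. The curve $\Gamma_s$ has a rational component only if $s$ has zero or two odd blocks.

If there are none, then by $(*)$ there are at least three even blocks, and each gives a point on both lines. If there are two, then by $(*)$ there are either at least two even blocks, or an even block and an odd block of size $\ge3$. So each rational component has at least three points over nodes. ∎

The minimal regular model is obtained from the stable model by replacing each node of thickness $n$ by a chain of $n-1$ lines [Liu, §10.3]. Thus Theorem B also gives its special fibre, as in [DDMM, Theorems 1.10 and 8.5(1)].

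## 5. Semistability implies the criterion

Suppose $C$ has a stable model $\mathcal C$ over $\mathcal O$. Let $F$ be the unique quadratic extension of $K(R)$. It is Galois over $K$, and we do not assume it is tame. The criterion holds over $F$, since all roots lie in $F$ and all $d_s,\nu_s$ lie in $v(K(R)^\times)=2v(F^\times)$. By uniqueness, $\mathcal C\otimes\mathcal O_F$ is the model constructed in Theorem B over $F$.

Fix a principal cluster $s$. Let $W$ be the valuation of $F(C)$ given by a component of $Z_s$, scaled to extend $v$. It restricts to $w_s$ on $F(x)$. Since $k$ is algebraically closed, $\mathcal C\otimes\mathcal O_F$ and $\mathcal C$ have the same special fibre. This has two consequences.

- **(α)** $\mathrm{Gal}(F/K)$ acts trivially on this fibre. So $W(\sigma h-h)>0$ whenever $W(h)\ge0$ and $\sigma\in\mathrm{Gal}(F/K)$.
- **(β)** The fibre is reduced, so $\pi$ is a uniformiser of $\mathcal C$ along each component. So $W(K(C)^\times)=\mathbb Z$.

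Take $r\in s$ and $a\in F$ with $v(a)=d_s$, and apply (α) to $h=(x-r)/a$. We have
$$\sigma h-h=\Bigl(\frac a{\sigma a}-1\Bigr)h+\frac{r-\sigma r}{\sigma a}.$$
Since $w_s$ is the Gauss valuation in $h$, both coefficients have positive valuation. In particular
$$v(r-\sigma r)>d_s,$$
so $r$ and $\sigma r$ lie in the same child of $s$. Therefore
$$I\text{ preserves every block of every principal cluster.}\tag{5.1}$$

By Lemma 1(ii), every root now has degree at most $2$ over $K$. Since $K$ has only one quadratic extension, (a) holds.

Clusters of size $2$ are blocks, and clusters of size between $3$ and $2g$ are principal. All of these are invariant by (5.1). A larger cluster is the only cluster of its size, so it is invariant too. This proves (b).

Lemma 2 now provides a centre $z_s\in K$. By (3.1) and (β),
$$d_s=W(x-z_s)\in\mathbb Z,\qquad\nu_s=2W(y)\in2\mathbb Z.$$
This is (c). Together with Theorem B and (F3), it proves Theorem A(1). ∎

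## 6. Parts (2)–(8)

Return to the original field $K$. The criterion always holds over a ramified quadratic extension of $K(R)$. So Theorem B describes the potential stable reduction of every $C$.

**Part (4).** If $K(R)/K$ is tame, so is the extension just mentioned. Conversely, if $C$ is semistable over a tame extension $F$, then $F(R)/F$ is tame by (a). Hence $K(R)/K$ is tame.

**Part (3).** The stable fibre has a node exactly when some principal $s$ has a block $b$ of size $\ge2$. In that case $b$ or $B\setminus b$ is a proper cluster of size $\le2g$. Conversely, a proper cluster $t$ of size $\le2g$ either has size $2$ and is such a block, or is principal with $|B\setminus t|\ge2$.

**Parts (7) and (8).** For a proper cluster $s$, let $o_s$ be its number of odd blocks. This is its number of odd children, rounded up to an even integer. Put $g_s=0$ if $s$ is übereven, and $g_s=o_s/2-1$ otherwise. For principal $s$, this is the sum of the genera of the components of $\Gamma_s$. For other $s$ it is $0$, by $(*)$.

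By (F3), the potential toric rank is $g-\sum_s g_s$, summed over all proper clusters. It equals $g$ exactly when every $o_s\le2$. This proves (8).

Let $N$ and $E$ be the numbers of odd and of even proper clusters other than $R$, and let $U$ be the number of übereven clusters. The odd children contribute $|R|+N$ to $\sum o_s$. The odd complements $B\setminus s$ contribute $N$, plus $1$ if $R$ is odd. Thus $\sum o_s=2g+2+2N$, and
$$\sum_s g_s=(g+1+N)-(1+N+E)+U=g-(E-U).$$
The potential toric rank is therefore $E-U$. Since übereven clusters are even, this is (7).

**Part (6).** If all clusters other than $R$ are odd, then $E=U=0$. Otherwise there is a minimal even cluster other than $R$, and it is not übereven. If $R$ is übereven there are at least two such clusters, since each child of $R$ contains one. In both cases (7) gives positive toric rank.

**Parts (2) and (5).** For both $C$ and $J$, good reduction is equivalent to semistable and potentially good reduction. By (3) and (6), it suffices to prove the following claim: if all clusters other than $R$ are odd, then $C$ is semistable if and only if $K(R)/K$ is unramified and $\nu_s\in2\mathbb Z$ for all principal $s$.

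These conditions imply the criterion, because all depths are integers when $K(R)/K$ is unramified. Conversely, let $C$ be semistable, so that (c) holds. No principal cluster has a block of size $2$, since that block or its complement would be an even cluster other than $R$. By Lemma 1(ii) and (5.1), inertia fixes every root. This proves the claim.

In the situation of (2), the tree of Lemma 1 has no edges, so the principal cluster is unique. This completes the proof of Theorem A. ∎

## 7. Complement: the Galois representation

Now let $K$ be a local field with absolute Galois group $G$. Let $\ell\ne p$, and write $H^1$ for geometric $\ell$-adic cohomology. For any curve $C/K$ of genus $\ge2$, one has [DDM, Corollary 1.6]
$$H^1(C)\cong H_{\mathrm{ab}}\oplus(H_{\mathrm t}\otimes\mathrm{Sp}_2).$$
Here $\mathrm{Sp}_2$ is the special representation, and $H_{\mathrm{ab}}$ and $H_{\mathrm t}$ are the first cohomology groups of the normalisation and of the dual graph of the potential semistable fibre. Any $G$-equivariant semistable model can be used, since contraction to the stable model changes neither group.

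For a proper cluster $s$, let $G_s$ be its stabiliser, $I_s=I\cap G_s$, and $\tilde s$ its set of odd children. Put
$$\lambda_s=\nu_s/2-d_s\sum_{t\text{ child of }s}\lfloor|t|/2\rfloor.$$
If $s$ is even, choose $z\in s$ and $\theta$ with $\theta^2=c\prod_{r\in R\setminus s}(z-r)$. Let $\epsilon_s:G_s\to\{\pm1\}$ send $\sigma$ to the residue of $\sigma\theta/\theta$. For every odd $s$, let $\epsilon_s$ be the zero representation.

**Theorem C** (cf. [DDMM, Theorem 1.19]). *We have*
$$H_{\mathrm t}=\Bigl(\bigoplus_s\operatorname{Ind}_{G_s}^G\epsilon_s\Bigr)\ominus\epsilon_R,\qquad H_{\mathrm{ab}}=\bigoplus_s\operatorname{Ind}_{G_s}^G H^1(\Gamma_s).$$
*The first sum is over orbits of even non-übereven clusters, and the second over orbits of principal non-übereven clusters. For the latter, as representations of $I_s$ over $\bar{\mathbb Q}_\ell$,*
$$H^1(\Gamma_s)\cong\bigl(\gamma_s\otimes(\mathbb Q_\ell[\tilde s]\ominus\mathbf 1)\bigr)\ominus\epsilon_s,$$
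*where $\gamma_s$ is any character whose order is the prime-to-$p$ part of the denominator of $[I:I_s]\lambda_s$.*

*Proof.* Work over the quadratic extension of $K^{\mathrm{nr}}(R)$. There (c) holds for all proper clusters. Steps 1–4 apply to the tree of *all* proper clusters, each joined to its parent: the blocks of an edge are complementary, and the remaining blocks are singletons. The resulting semistable model is $G$-equivariant, because a normal model is determined by the valuations of its components and $G$ permutes the $w_s$. The normalisation of its special fibre is $\coprod_s\Gamma_s$. Discarding curves of genus $0$ gives the formula for $H_{\mathrm{ab}}$.

For even $s$, the function $\varphi=y/(\theta(x-z)^{|s|/2})$ reduces to a function on $\Gamma_s$ with values $+1$ and $-1$ at the two points at infinity. For $\sigma\in G_s$, the quotient $\sigma\varphi/\varphi$ has value $\epsilon_s(\sigma)$ there. So $G_s$ permutes these two points through $\epsilon_s$.

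The edges of the dual graph correspond to the points at infinity of the $\Gamma_s$ with $s\ne R$, and $G$ preserves their orientation from child to parent. Each non-übereven proper cluster gives one vertex. Each übereven cluster gives two, corresponding to its points at infinity. In the identity of virtual representations
$$H_{\mathrm t}=\mathbf1+\mathbb Q_\ell[\text{edges}]-\mathbb Q_\ell[\text{vertices}],$$
the permutation representations on clusters cancel with $\mathbf 1$. What remains is the sum of the induced $\epsilon_s$ for even $s\neq R$, minus the sum for übereven $s$. This is the stated formula.

For the last assertion we compare traces; the underlying formula for automorphisms of hyperelliptic curves is due to [DD]. Choose a root $r_t$ in each child $t$ of $s$. The coordinate $Y$ on $\Gamma_s$ is the reduction of
$$y\Big/\Bigl(\mu\prod_t(x-r_t)^{\lfloor|t|/2\rfloor}\Bigr)$$
for a constant $\mu$ with $v(\mu)=\lambda_s$. An element $\sigma\in I_s$ permutes the $x-r_t$, up to factors reducing to $1$. It therefore induces an automorphism
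$$h:(X,Y)\mapsto(\alpha X+\beta,\gamma Y),\qquad\gamma=\overline{\mu/\sigma\mu}.$$
The tame character $\sigma\mapsto\gamma$ has the order specified for $\gamma_s$. Tame inertia is procyclic, so the two characters have the same kernel, and they agree whenever $\gamma=\pm1$.

Let $M$ be the number of odd children fixed by $\sigma$. Let $\epsilon$ be the sign of $h$ on the two points at infinity, or $0$ if $s$ is odd. It suffices to show that
$$\operatorname{tr}(h\mid H^1(\Gamma_s))=\gamma(M-1)-\epsilon,\tag{7.1}$$
with $\gamma=\pm1$ unless $M=1$.

Suppose $\alpha\ne1$. Then $h$ has order prime to $p$, so by the Lefschetz formula its trace is $2$ minus its number of fixed points. There are $1+\epsilon$ fixed points at infinity. The others lie over the unique finite fixed point of $X\mapsto\alpha X+\beta$. If this is a branch point, then $M=1$ and there is one fixed point above it. Otherwise $M=0$, $\gamma=\pm1$, and there are $1+\gamma$. Both cases give (7.1).

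Suppose $\alpha=1$, so that $\gamma=\pm1$. Composing with the hyperelliptic involution negates both sides of (7.1), so assume $\gamma=1$. Then $h$ fixes the $e=1+\epsilon$ points at infinity, and $\dim H^1(\Gamma_s)=|\tilde s|-e$. This settles the case $\beta=0$.

If $\beta\ne0$, then $h$ has order $p$ and $M=0$. The quotient by $h$ has an equation $Y^2=q(T)$, with $T=X^p-\beta^{p-1}X$ and $q$ squarefree of degree $|\tilde s|/p$. The traces of the nontrivial powers of $h$ are rational and Galois-conjugate, so they have a common value $\tau$. Computing the dimension of the invariants gives
$$\frac{|\tilde s|-e+(p-1)\tau}{p}=\frac{|\tilde s|}{p}-e.$$
Hence $\tau=-e$, which is (7.1). ∎
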